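\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{{\bf E}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\bW}{\mathbf W}
\newcommand{\pen}{\mathrm{pen}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Anisotropic Denoising and Functional Deconvolution\\ in Unknown Curvilinear Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a periodic function of $r+1$ variables, in the uniform norm, from its noisy convolution along one of them. The function is assumed to be anisotropic only in an unknown curvilinear system of coordinates, as is a seismic section with folded layers. We construct an estimator that satisfies a pointwise oracle inequality over kernel estimators with curved windows. The usual selection rules need the smoothing operators to commute, and curved ones do not. We replace commutativity by a common-multiple identity in the group ring of a nilpotent group.

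Three results follow. First, sufficiently smooth unknown coordinates cost nothing: the anisotropic minimax rate is attained adaptively, in every dimension and for all orders of smoothness. Second, we find the minimax exponent for Besov balls of mixed smoothness when the coordinates have smoothness $\beta$. The dimension enters it only through $r/\beta$. Third, we obtain the exact minimax rate for composite functions $\rho\circ\tau$, where $\tau$ has no critical points, for every smoothness of $\rho$ and every smoothness $\beta>1$ of $\tau$. This rate had been attained for smoothness at most two, without convolution.

\vspace{2mm}
{\bf AMS Subject Classification}: Primary: 62G05. Secondary: 62G08, 62C20.
\end{abstract}

\section{Introduction}

Let $d=r+1\ge2$ and $x=(x_1,\dots,x_d)=(t,u)$ with $u\in[0,1]^r$. We wish to recover a function $f$, $1$-periodic in each variable, from
\begin{equation}\label{model}
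y(t,u)=\int_0^1 g(t-t',u)f(t',u)\,dt'+\eps z(t,u).
\end{equation}
The kernel $g$ is known, $z$ is Gaussian white noise and $\eps\to0$. In seismic inversion $t$ is depth and $u$ labels the profile. When $g$ is the Dirac function, (\ref{model}) is the denoising problem.

Benhaddou, Pensky and Picard (2012) showed that, if $f$ has mixed smoothness, hyperbolic wavelets recover it in $L^2$ at a rate whose exponent does not depend on $r$. Related results are due to Neumann (2000), Akakpo (2016), Benhaddou (2017) and Benhaddou and Liu (2018). Like the anisotropic theory of Kerkyacharian, Lepski and Picard (2001, 2008), these papers take the directions of smoothness to be the coordinate axes. Underground layers, however, dip and fold, and their shape is part of what one wants to find. The natural hypothesis is that locally
\begin{equation}\label{warp}
f=F\circ\Phi,
\end{equation}
where $F$ is anisotropic and $\Phi$ is an unknown change of coordinates. The question is whether the fast rates survive.

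For denoising in $L^2$, one can search over geometries by model selection; see Dossal, Le Pennec and Mallat (2011), Baraud and Birg\'e (2014) and Schmidt-Hieber (2020). A small $L^2$-error does not say what lies at a given location, though. For pointwise and uniform losses the main tool is the comparison of kernel estimators. Goldenshluger and Lepski (2008, 2009) compare two kernels through their convolution, and the argument rests on the fact that convolutions commute. It applies to straight windows of unknown orientation; for such models see also Lepski and Serdyukova (2014) and Serdyukova (2026). Averages along two different families of curves do not commute.

The closest result that we know is that of Juditsky, Lepski and Tsybakov (2009), who estimate $\rho\circ\tau$ in the uniform norm, without convolution. Their lower bound holds for all orders of smoothness. Their estimator attains it when $\rho$ and $\tau$ have smoothness at most two, so that the level sets of $\tau$ can be treated as locally flat.

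We make three contributions.
\begin{itemize}
\item[i)] We give a selection rule for curved windows and prove a pointwise oracle inequality for it (Theorem \ref{th:oracle}). The new ingredient is one kernel that is nearly unbiased in several coordinate systems at once, and whose variance is of the order of the largest of the individual variances.
\item[ii)] We deduce the minimax rate under (\ref{warp}) for anisotropic H\"older classes (Theorem \ref{th:aniso}) and the minimax exponent for Besov balls of mixed smoothness (Theorem \ref{th:mixed}). For infinitely smooth $\Phi$ the latter is the one-dimensional exponent.
\item[iii)] We show that the rate of Juditsky, Lepski and Tsybakov is attained for all higher orders of smoothness if $\tau$ has no critical points, and we extend it to deconvolution (Theorem \ref{th:comp}). With critical points their lower bound is, in general, not attainable (Remark \ref{rem:crit}).
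\end{itemize}

Section \ref{sec:alg} defines the estimator. Section \ref{sec:lower} introduces the classes and gives the lower bounds, and Section \ref{sec:upper} gives the oracle inequality and the anisotropic rate. Mixed smoothness is treated in Section \ref{sec:mixed} and composite functions in Section \ref{sec:comp}. Section \ref{sec:disc} discusses the scope of the results. All proofs are in Section \ref{sec:proofs}.

\section{Estimation algorithm}\label{sec:alg}

Let $g_m(u)$ be the Fourier coefficients of $g(\cdot,u)$. Throughout, we assume that for some $\nu\ge0$ and $C_1,C_2>0$,
\begin{equation}\label{kernel}
C_1(1+|m|)^{-\nu}\le|g_m(u)|\le C_2(1+|m|)^{-\nu}.
\end{equation}
For a smooth periodic function $K$, let $Y(K)$ be the integral of $y$ against the function with Fourier coefficients $K_m(u)/\overline{g_m(u)}$. With $H^\nu$ the periodic Sobolev space,
\begin{equation}\label{Y}
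Y(K)\ \text{is Gaussian},\qquad \EE Y(K)=\int Kf,\qquad \mathrm{Var}\,Y(K)\le C\eps^2\|K\|_{H^\nu}^2 .
\end{equation}

The estimator depends on positive integers $n,k,b,c$, a number $L\ge2$ and a radius $\delta\in[\eps^2,\delta_0]$, where $\delta_0$ is a small constant. Constants may depend on these integers, on $L$, on the model and on the smoothness parameters, but never on $\eps$, $\delta$ or $f$. We take $\eps$ small and put $\sigma=\eps\sqrt{\ln(1/\eps)}$.

A {\em chart} is a polynomial map $P:\RR^d\to\RR^d$ of degree at most $b$, with coefficients bounded by $L$, such that $P(0)=0$ and $|\det DP(0)|\ge1/L$. Charts are invertible on a fixed ball about $0$, and each derivative of the inverse is bounded uniformly in $P$. Translation by a small vector $\alpha$ in the chart $P$ is the map
$$
T^P_\alpha(x)=P^{-1}(P(x)+\alpha).
$$
A {\em window} is a pair $W=(P,\bh)$ with $\bh\in[\eps^2,\delta]^d$. It stands for the curved box $\{x:|P_i(x)|\le h_i,\ i=1,\dots,d\}$. Its noise factor is
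$$
V(W)=V(\bh)=(\min_i h_i)^{-\nu}(h_1\cdots h_d)^{-1/2}.
$$

Translations in different charts do not commute. The following algebraic fact is the substitute. Let $N=2n$ and let $G$ be the free nilpotent group of class $c$ with generators $a_1,\dots,a_N$. Let $\deg:G\to\ZZ$ be the homomorphism with $\deg a_i=1$ for all $i$.

\begin{lemma}\label{lem:ore}
The group ring $\ZZ[G]$ contains an element
$$
\Lambda=1-\sum_w\pi_w w,\qquad \deg w\ge1\ \text{for every $w$ in the sum},
$$
which belongs to each of the left ideals $\ZZ[G](1-a_i)^k$, $i=1,\dots,N$.
\end{lemma}

If the generators commute, one can take $\Lambda=\prod_i(1-a_i)^k$. In general, fix one such $\Lambda$, and fix a word representing each element of $G$, with the empty word for $1$.

Given windows $W_i=(P^{(i)},\bh^{(i)})$, $i=1,\dots,N$, draw independent vectors $\alpha_i$ with densities $\prod_{l}\omega(\alpha_{il}/h^{(i)}_l)/h^{(i)}_l$. Here $\omega$ is a fixed smooth probability density supported in $[-1,1]$. Let words act on points from the right by
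$$
x\cdot a_i^{\pm1}=T^{P^{(i)}}_{\pm\alpha_i}(x).
$$
Lemma \ref{lem:kernel} below shows that the random point $0\cdot w$ has a smooth density $K_w$ when $\deg w\ge1$. Put
\begin{equation}\label{K}
K_{W_1,\dots,W_N}=\sum_w\pi_wK_w .
\end{equation}

Say that $(P',\bh')$ {\em represents} $(P,\bh)$ if the coefficients of $P$ and $P'$ differ by at most $\delta^{c+1}$ and $h_l/2\le h'_l\le h_l$ for all $l$. Choose a list of at most $\eps^{-C}$ windows that represents every window; in this list we allow $h_l'\ge\eps^2/2$. Choose also a grid of at most $\eps^{-C}$ points that comes within $\delta^c$ of every point of the torus.

For an $n$-tuple $\bW=(W_1,\dots,W_n)$ from the list, set
$$
\pen(\bW)=C_*\sigma\sum_iV(W_i),
$$
with $C_*$ a large constant. Two such tuples make up $N$ windows and so define a kernel $K_{\bW,\bW'}$, which we periodize. At a grid point $x_0$ define
\begin{equation}\label{est}
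\widehat f(x_0)=\min_{\bW}\max_{\bW'}\Big\{Y\big(K_{\bW,\bW'}(\cdot-x_0)\big)+\pen(\bW)-\pen(\bW')\Big\}.
\end{equation}
At any other point, use the value at a nearest grid point. A min--max rule of this type was used by Juditsky and Nemirovski (2020) for linear functionals on unions of convex sets; see also Cai and Low (2004).

\section{Smoothness classes and minimax lower bounds}\label{sec:lower}

\subsection{Smoothness classes}

The $C^s$-norm of a function is the largest of the uniform norms of its partial derivatives of order less than $s$, and of the H\"older constants, with exponent $s-\lceil s\rceil+1$, of those of order $\lceil s\rceil-1$. Let $\bs=(s_1,\dots,s_d)$ with $0<s_1=\min_is_i$. We use three classes of functions $F$ on $\RR^d$.
\begin{itemize}
\item The anisotropic class $\mathcal H^{\bs}$. For each $i$, the restriction of $F$ to any line parallel to the $i$-th axis has $C^{s_i}$-norm at most $L$.
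\item The Besov ball of mixed smoothness $\mathcal B^{\bs}_{p,q}$, where $1\le p,q\le\infty$ and $s_1>1/p$. Here $F$ is periodic and
$$
\Big(\sum_{\bj}2^{q\,\bs\cdot\bj}\|F_\bj\|_p^q\Big)^{1/q}\le L,
$$
where $F=\sum_{\bj\ge0}F_\bj$ is the smooth dyadic decomposition in each frequency variable. The block $F_\bj$ has degree at most $2^{j_i+1}$ in $x_i$. This is the Fourier description of the spaces used by Benhaddou, Pensky and Picard (2012).
\item The class of flat layers $\mathcal R^\gamma$, where $F(x)=\rho(x_1)$ and $\|\rho\|_{C^\gamma}\le L$.
\end{itemize}

Let $\beta>1$ and let $\mathcal F$ be one of these classes. We write $\mathcal F[\beta]$ for the set of periodic $f$ with the following property. For every $x_0$ there are $F\in\mathcal F$ and a map $\Phi$ on the ball $|x|\le1/8$ such that
$$
f(x_0+x)=F(\Phi(x)),\qquad\Phi(0)=0,\qquad\max_i\|\Phi_i\|_{C^\beta}\le L,\qquad|\det D\Phi(0)|\ge1/L .
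$$
No global coordinate system is required. In particular, $\mathcal R^\gamma[\beta]$ consists of functions that are locally of the form $\rho\circ\tau$, with $\tau=\Phi_1$. Up to the value of $L$, the only restriction on $\tau\in C^\beta$ is that $|\nabla\tau|$ is bounded below.

\subsection{Lower bounds for the risk}

The minimax risk over a class $\mathcal G$ is
$$
R_\eps(\mathcal G)=\inf_{\tilde f}\sup_{f\in\mathcal G}\EE\|\tilde f-f\|_\infty^2 .
$$
Define two exponents by
\begin{equation}\label{th1}
\frac1{\theta_1}=1+\frac\nu{s_1}+\frac12\sum_{i=1}^d\frac1{\bar s_i},\qquad\bar s_i=\min(s_i,\beta s_1),
\end{equation}
\begin{equation}\label{th}
\theta(\gamma,\beta)=\min\Big\{\frac{2\gamma}{2\gamma+2\nu+1+r/\beta},\ \frac{2\beta}{2\beta+2\nu+1+r}\Big\}.
\end{equation}
The first term in (\ref{th}) is the minimum if and only if
\begin{equation}\label{zone}
(\gamma-1)r\le(\beta-\gamma)(2\nu+1),
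\end{equation}
which always holds for $\gamma\le1$.

\begin{theorem}\label{th:lower}
Under (\ref{kernel}), as $\eps\to0$,
\begin{align*}
R_\eps(\mathcal H^\bs[\beta])&\ge C^{-1}\big(\eps^2\ln(1/\eps)\big)^{\theta_1},\\
R_\eps(\mathcal R^\gamma[\beta])&\ge C^{-1}\big(\eps^2\ln(1/\eps)\big)^{\theta(\gamma,\beta)},\\
R_\eps(\mathcal B^\bs_{p,q}[\beta])&\ge C^{-1}\eps^{2\theta(s_1-1/p,\,\beta)}.
\end{align*}
\end{theorem}

\section{Minimax upper bounds}\label{sec:upper}

We begin with two lemmas about the kernel (\ref{K}). The first says that short translations obey the relations of $G$ up to a very small error. The idea of modelling non-commuting flows on a nilpotent group comes from Rothschild and Stein (1976).

\begin{lemma}\label{lem:nil}
If two fixed words $w,w'$ are equal in $G$, then $|0\cdot w-0\cdot w'|\le C\delta^{c+1}$, uniformly over the charts and over $|\alpha_i|\le\sqrt d\,\delta$.
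\end{lemma}

Let $U=\{|x|\le C_0\delta\}$, where $C_0\ge1$ is the constant of the next lemma. The {\em bias} of a bounded measurable function $\phi$ on $U$ in the window $W=(P,\bh)$ is
\begin{equation}\label{bias}
B(\phi,W)=\sup_{x,\ |\alpha_l|\le h_l}\Big|\sum_{j=0}^k(-1)^j\binom kj\phi(T^P_{j\alpha}x)\Big|+\sup_{|x-x'|\le\delta^c}|\phi(x)-\phi(x')|,
\end{equation}
where all arguments of $\phi$ are required to lie in $U$. The first term is the modulus of smoothness of order $k$ of $\phi\circ P^{-1}$. The second is negligible for H\"older functions when $c$ is large. Note that $B(\cdot,W)$ is a seminorm and that $B(\phi,W)\le C\sup_U|\phi|$.

\begin{lemma}\label{lem:kernel}
There are $C_0$ and $\delta_0$ such that, for $\delta\le\delta_0$, the kernel $K=K_{W_1,\dots,W_N}$ is smooth, is supported in $U$, and satisfies
\begin{equation}\label{var}
\|K\|_{H^\nu}\le C\max_iV(W_i).
\end{equation}
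Moreover, if at least one of the $W_i$ represents a window $W$, then for every $\phi$,
\begin{equation}\label{repro}
\Big|\phi(0)-\int K\phi\Big|\le CB(\phi,W).
\end{equation}
\end{lemma}

The oracle may split $f$ into $n$ parts and use a different window for each:
$$
\mathcal O(f,x_0)=\inf\sum_{i=1}^n\big[B(\phi_i,W_i)+\sigma V(W_i)\big].
$$
The infimum is over all windows $W_1,\dots,W_n$ and all decompositions $f(x_0+\cdot)=\phi_1+\dots+\phi_n$ on $U$.

\begin{theorem}\label{th:oracle}
Let (\ref{kernel}) hold, let $C_*$ be large enough and let $f$ be bounded. There is a random variable $\zeta$ with $\EE\zeta^2\le\eps^2$ such that the estimator (\ref{est}) satisfies
$$
|\widehat f(x)-f(x)|\le C\,\mathcal O(f,x_0)+\zeta
$$
for all $x$, where $x_0$ is the grid point used for $x$. In particular,
$$
\EE\|\widehat f-f\|_\infty^2\le C\sup_{x_0}\mathcal O(f,x_0)^2 .
$$
\end{theorem}

\begin{theorem}\label{th:aniso}
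Let (\ref{kernel}) hold, and suppose that $s_1\le1$ or $\beta\ge\max_is_i$. Then
$$
R_\eps(\mathcal H^\bs[\beta])\asymp\big(\eps^2\ln(1/\eps)\big)^{\theta_1},
$$
and the estimator (\ref{est}) attains this rate. Given $0<s_*<s^*$, there is $\beta_0$ such that, for each $\beta\ge\beta_0$, a single choice of the parameters attains it for all $\bs\in[s_*,s^*]^d$.
\end{theorem}

\begin{remark}{\rm
If $\beta\min(s_1,1)\ge\max_is_i$, then $\bar s_i=s_i$, and $\theta_1$ is the exponent for the known coordinates $\Phi(x)=x$. In this range, not knowing the geometry changes neither the power of $\eps$ nor the logarithm. For $s_1\le1$ the threshold is sharp, since $\theta_1$ is strictly smaller below it.}
\end{remark}

\section{Mixed smoothness and comparison with fixed coordinates}\label{sec:mixed}

Mixed smoothness in fixed coordinates is destroyed by a tilt. The plane layers
$$
2^{-j\gamma}\cos\big(2\pi2^j(t+u_1+\dots+u_r)\big),\qquad j=1,2,\dots,
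$$
lie in $\mathcal R^\gamma[\beta]$ for every $\beta$, with $L$ independent of $j$. Their norm in the mixed space of smoothness $(s,\dots,s)$ is of order $2^{j(sd-\gamma)}$. Their mixed smoothness is therefore only $\gamma/d$, and the dimension returns to the known risk bounds for hyperbolic wavelets. The next theorem shows that this loss can be avoided.

\begin{theorem}\label{th:mixed}
Let (\ref{kernel}) hold, let $\gamma=s_1-1/p>0$ and $\beta>1$. For every $\eta>0$ the parameters of the estimator (\ref{est}) can be chosen so that
$$
\sup_{f\in\mathcal B^\bs_{p,q}[\beta]}\EE\|\widehat f-f\|_\infty^2\le C_\eta\,\eps^{2\theta(\gamma,\beta)-\eta}.
$$
Consequently $R_\eps(\mathcal B^\bs_{p,q}[\beta])=\eps^{2\theta(\gamma,\beta)+o(1)}$.
\end{theorem}

The exponent (\ref{th}) depends on the dimension only through $r/\beta$. As $\beta\to\infty$ it tends to the one-dimensional value $2\gamma/(2\gamma+2\nu+1)$. For $p=\infty$ this is the exponent that Benhaddou, Pensky and Picard (2012) obtained in $L^2$ with known coordinates.

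\section{Extension to composite functions}\label{sec:comp}

For $\mathcal R^\gamma[\beta]$ the factor $\eps^{-\eta}$ can be removed. If $\gamma>1$, this is done by applying (\ref{est}) to each frequency band of $f$ with its own radius $\delta$.

\begin{theorem}\label{th:comp}
Under (\ref{kernel}), for all $\gamma>0$, $\beta>1$ and $d\ge2$,
$$
R_\eps(\mathcal R^\gamma[\beta])\asymp\big(\eps^2\ln(1/\eps)\big)^{\theta(\gamma,\beta)}.
$$
\end{theorem}

For $\nu=0$ this is the rate in the lower bound of Juditsky, Lepski and Tsybakov (2009), and (\ref{zone}) is their condition $\beta\ge d(\gamma-1)+1$.

\begin{remark}\label{rem:crit}{\rm
Their class allows $\tau$ to have critical points. For $\beta>2$ this can change the rate. Let $\nu=0$, and let $\rho$ be a bump at $0$ of width $h$ and height of order $h^\gamma$. The functions $\rho(|x-x_l|^2)$ are supported in balls of radius $O(\sqrt h)$, and polynomially many of them have disjoint supports. The Kullback divergences from $f=0$ are $O(h^{2\gamma+d/2}\eps^{-2})$. As in Section \ref{sec:prlower}, the minimax risk is thus at least of order
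$$
\big(\eps^2\ln(1/\eps)\big)^{2\gamma/(2\gamma+d/2)}.
$$
If $\gamma\le1$, $d\ge3$ and $\beta>2(d-1)/(d-2)$, this is polynomially larger than the rate of Theorem \ref{th:comp}. So the condition on $\nabla\tau$ cannot be dropped.}
\end{remark}

\begin{remark}{\rm
Theorems \ref{th:aniso}--\ref{th:comp} remain true for sums of a fixed number $n_0$ of functions from the class, each with its own unknown coordinates. It suffices to multiply $n$ by $n_0$ in the proofs. This covers crossing systems of layers and sums of curved ridge functions.}
\end{remark}

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item[i)] For commuting smoothers $K$ and $K'$, the operator $(1-K)(1-K')$ nearly annihilates every function that either of them nearly reproduces. For selection, it is enough to have some common multiple of the two error operators whose constant term is $1$ and whose other terms are spread out. Lemma \ref{lem:ore} provides one. The upper bounds use the model only through (\ref{Y}), so they hold for any inverse problem with that property.
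\item[ii)] Several questions remain open. Theorem \ref{th:mixed} determines the exponent but not the logarithmic factor. Theorem \ref{th:aniso} does not cover $s_1>1$ with $\beta<\max_is_i$. We do not adapt to an unknown finite $\beta$. With critical points we have only the lower bound of Remark \ref{rem:crit}.
\item[iii)] The rule (\ref{est}) compares polynomially many linear statistics, and $\Lambda$ can be found by a finite search. However, the degree of this polynomial is large and the constants are not explicit. The results describe what accuracy is possible; they do not yet give a practical algorithm.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the lower bounds}\label{sec:prlower}

Fix an integer $N_0\ge\max(\nu,1)$ and a nonzero smooth function $\Psi$ supported in $[-1,1]$. Let $\Psi_0=\Psi^{(N_0)}$. Let $\chi$ be smooth and supported in $[-3,3]$, with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. Bumps are extended periodically, and $\kappa>0$ is a small constant.

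\medskip\noindent{\bf Reduction.}
We shall construct $f_0$ and $f_l=f_0+D_l$, $l=1,\dots,M$, in the class, where $M$ is at least a fixed power of $1/\eps$. The $D_l$ will have disjoint supports and $\|D_l\|_\infty\asymp\lambda$. Moreover, $D_l=\partial_t^{N_0}E_l$, where $|E_l|\le C\lambda h_1^{N_0}$ and $E_l$ vanishes outside a box with sides $Ch_i$. Here $h_1=\min_ih_i$.

By (\ref{kernel}), Parseval's identity and H\"older's inequality, the convolution of $D_l$ with $g$ has $L^2$-norm at most
$$
C\|D_l\|_2^{1-\nu/N_0}\|E_l\|_2^{\nu/N_0}\le C\lambda/V(\bh).
$$
The Kullback divergence between $f_l$ and $f_0$ is therefore at most $C\lambda^2/(\eps V(\bh))^2$.

Suppose that $V(\bh)=\lambda^{1-1/\theta}$. If $\lambda$ is a small multiple of $\sigma^\theta$, the divergence is at most $(\ln M)/10$. Theorem 2.5 of Tsybakov (2009) then gives $R_\eps\ge C^{-1}\sigma^{2\theta}$. If only $f_0$ and $f_1$ are available, take $\lambda=\eps^\theta$. The divergence is bounded, and Theorem 2.2 there gives $R_\eps\ge C^{-1}\eps^{2\theta}$.

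\medskip\noindent{\bf Displacing a thin layer.}
Let $h_i=\lambda^{1/\bar s_i}$ and $\ell=h_1^{1/\beta}$, so that $h_i\le\ell$. Put $I=\{i\ge2:s_i\le\beta s_1\}$ and $t_l=1/4+8l\ell$ for $l\le M=\lfloor1/(16\ell)\rfloor$. Define
$$
F(x)=\kappa\lambda\sum_l\Psi_0\Big(\frac{t-t_l}{h_1}\Big)\prod_{i\in I}\chi\Big(\frac{x_i}{h_i}\Big),\qquad
\Phi^{(l)}(x)=\Big(t+\kappa h_1\chi\Big(\frac{t-t_l}\ell\Big)\chi_\ell(u),\ u\Big),
$$
where $\chi_\ell(u)=\prod_{i\ge2}\chi(x_i/\ell)$. Then $F\in\mathcal H^\bs$. Since $h_1=\ell^\beta$, the map $\Phi^{(l)}$ is an $O(\kappa)$ perturbation of the identity in $C^\beta$. So $f_0=F$ and $f_l=F\circ\Phi^{(l)}$ belong to $\mathcal H^\bs[\beta]$. With $\xi=(t-t_l)/h_1$,
$$
D_l=\kappa\lambda\big[\Psi_0(\xi+\kappa\chi_\ell(u))-\Psi_0(\xi)\big]\prod_{i\in I}\chi(x_i/h_i).
$$
This has the required form, because $h_i=\ell$ for the indices $i\ge2$ outside $I$. Also $V(\bh)=\lambda^{1-1/\theta_1}$, which proves the first bound.

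Now take $s_1=\gamma$ and $s_i>\beta\gamma$ for $i\ge2$. Then $I$ is empty, $F\in\mathcal R^\gamma$, and $\theta_1$ is the first term of (\ref{th}). If only the bump $l=1$ is kept in $F$, then $F\in\mathcal B^{\bs'}_{p,q}$ for any $\bs'$ with $s_1'=\gamma+1/p$. Indeed, a univariate bump of height $h_1^\gamma$ and width $h_1$ has bounded $B^{\gamma+1/p}_{p,q}$-norm.

\medskip\noindent{\bf Perturbing a smooth medium.}
Let $F(x)=\kappa\rho_0(t)$, where $\rho_0$ is smooth and periodic and $\rho_0(t)=t$ on $[1/8,7/8]$. Let $\ell=\lambda^{1/\beta}$, define $t_l$ as before, and take
$$
\Phi^{(l)}(x)=\big(t+\kappa\lambda\Psi_0((t-t_l)/\ell)\chi_\ell(u),\ u\big).
$$
The function $F$ lies in $\mathcal R^\gamma$ and in $\mathcal B^\bs_{p,q}$, and $D_l=\kappa^2\lambda\Psi_0((t-t_l)/\ell)\chi_\ell(u)$. Here all $h_i$ equal $\ell$, which yields the second term of (\ref{th}). Together the two constructions prove Theorem \ref{th:lower}.

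\subsection{Proofs of supplementary lemmas}

{\bf Proof of Lemma \ref{lem:ore}.}
Subgroups of finitely generated nilpotent groups are polycyclic, and the integral group ring of a polycyclic group is Noetherian (Hall, 1954). Hence $S=\ZZ[G_0]$ is left Noetherian, where $G_0$ is the kernel of $\deg$. We now use the standard argument by which monic polynomials over a Noetherian ring satisfy the Ore condition; compare Resco, Small and Stafford (1982).

Consider the left $\ZZ[G]$-modules $\mathcal M_i=\ZZ[G]/\ZZ[G](1-a_i)^k$. Every element of $G$ has the form $w_0a_i^j$ with $w_0\in G_0$ and $j\in\ZZ$. Modulo $(1-a_i)^k$, each power of $a_i$ is an integer combination of $1,a_i,\dots,a_i^{k-1}$. So $\mathcal M_i$ is finitely generated over $S$, and $\mathcal M=\bigoplus_i\mathcal M_i$ is a Noetherian $S$-module.

Let $e=(1,\dots,1)\in\mathcal M$. The increasing sequence of submodules $\sum_{j=0}^JSa_1^{-j}e$ stabilizes. Thus, for some $J\ge1$ and $\varsigma_j\in S$,
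$$
a_1^{-J}e=\sum_{j=0}^{J-1}\varsigma_ja_1^{-j}e .
$$
Multiplying on the left by $a_1^J$, we see that $\Lambda=1-\sum_ja_1^J\varsigma_ja_1^{-j}$ annihilates $e$. This means that $\Lambda$ lies in all $N$ left ideals. Every group element occurring in $a_1^J\varsigma_ja_1^{-j}$ has degree $J-j\ge1$.

\medskip\noindent
{\bf Proof of Lemma \ref{lem:nil}.}
Write $\alpha_i=\epsilon\vartheta_i$ with $|\vartheta_i|\le\sqrt d$, and regard $\epsilon$ as a variable. The germs at $(0,0)$ of smooth maps $Q(x,\epsilon)$ with $Q(x,0)=x$ form a group $\Gamma_1$ under composition in $x$. It contains the translations $T^{P^{(i)}}_{\epsilon\vartheta_i}$.

Let $\Gamma_j$ consist of the germs $x+\epsilon^jQ_1(x,\epsilon)$ with $Q_1$ smooth. Composition and inversion preserve agreement up to $O(\epsilon^j)$, so $\Gamma_j$ is a normal subgroup. If $Q\in\Gamma_1$ and $Q'=x+\epsilon^jQ_1$, then $Q\circ Q'$ and $Q'\circ Q$ both equal $Q+\epsilon^jQ_1+O(\epsilon^{j+1})$. Hence $[\Gamma_1,\Gamma_j]\subset\Gamma_{j+1}$, and $\Gamma_1/\Gamma_{c+1}$ is nilpotent of class at most $c$.

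It follows that the derivatives of $0\cdot w-0\cdot w'$ in $\epsilon$ of orders $0,\dots,c$ vanish at $\epsilon=0$. The derivative of order $c+1$ is bounded uniformly in the charts and in the $\vartheta_i$. Taylor's formula at $\epsilon=\delta$ completes the proof.

\medskip\noindent
{\bf Proof of Lemma \ref{lem:kernel}.}
Only finitely many words occur in the argument, and each letter moves a point by $O(\delta)$. We choose $C_0$ so that all the points below lie in $U$.

Let $\deg w\ge1$. For some $i$, the exponents of $a_i$ in $w$ have a nonzero sum $n_i$. Condition on $\alpha_j$ for $j\ne i$, and consider the map $Q:\alpha_i\mapsto0\cdot w$ on the ball $|\alpha_i|\le2\sqrt d\,\delta$. When all the $\alpha$'s vanish, each letter $a_i^{\pm1}$ contributes $\pm DP^{(i)}(0)^{-1}$ to its derivative. Second derivatives are uniformly bounded, so
$$
DQ=n_i\,DP^{(i)}(0)^{-1}+O(\delta).
$$
For $\delta\le\delta_0$, the map $Q$ is therefore a diffeomorphism, and each derivative of its inverse is uniformly bounded.

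Write $\bh=\bh^{(i)}$. By a change of variables, the conditional density of $0\cdot w$ is smooth and is supported in a set of measure at most $Ch_1\cdots h_d$. Its derivatives of order $j$ are bounded by $C(\min_lh_l)^{-j}/(h_1\cdots h_d)$. Interpolating between integer orders, its $H^\nu$-norm is at most $CV(W_i)$. Averaging over the other $\alpha_j$ and summing over $w$ gives (\ref{var}).

Now let $W_i$ represent $W=(P,\bh)$, and write $P'=P^{(i)}$. By Lemma \ref{lem:ore}, $\Lambda=\sum_{w'}\pi'_{w'}w'(1-a_i)^k$ for some finitely supported integers $\pi'_{w'}$. Consider
$$
\Sigma=\sum_{w'}\pi'_{w'}\sum_{j=0}^k(-1)^j\binom kj\phi\big(T^{P'}_{j\alpha_i}(0\cdot w')\big).
$$
For $|x|\le C\delta$ we have $|P(x)-P'(x)|\le C\delta^{c+2}$. This gives $|T^{P'}_{j\alpha_i}x-T^P_{j\alpha_i}x|\le\delta^c$, and hence $|\Sigma|\le CB(\phi,W)$.

The argument of $\phi$ in $\Sigma$ is the point $0\cdot(w'a_i^j)$. Replace the word $w'a_i^j$ by the fixed word that represents it in $G$. By Lemma \ref{lem:nil} the point moves by at most $C\delta^{c+1}\le\delta^c$, so $\Sigma$ changes by at most $CB(\phi,W)$. After these replacements the terms combine as they do in $\ZZ[G]$, and the sum becomes
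$$
\phi(0)-\sum_w\pi_w\phi(0\cdot w).
$$
Its expectation over the $\alpha$'s is $\phi(0)-\int K\phi$. This proves (\ref{repro}).

\subsection{Proofs of the upper bounds}

{\bf Proof of Theorem \ref{th:oracle}.}
Let $\xi_{x_0,\bW,\bW'}$ be the centered version of $Y(K_{\bW,\bW'}(\cdot-x_0))$, and put
$$
\zeta=\max_{x_0,\bW,\bW'}\big(|\xi_{x_0,\bW,\bW'}|-\pen(\bW)-\pen(\bW')\big)_+ .
$$
By (\ref{Y}) and (\ref{var}), each $\xi$ is Gaussian with standard deviation at most
$$
\frac{C\,(\pen(\bW)+\pen(\bW'))}{C_*\sqrt{\ln(1/\eps)}}\le\eps^{-C}.
$$
There are at most $\eps^{-C}$ of these variables. The Gaussian tail bound gives $\EE\zeta^2\le\eps^{-C+C_*^2/C}$, which is at most $\eps^2$ when $C_*$ is large.

Fix a grid point $x_0$, a decomposition $f(x_0+\cdot)=\sum_i\phi_i$ and windows $W_1,\dots,W_n$. Put $\bar B=\sum_iB(\phi_i,W_i)$. Let $\bW^*$ be a tuple from the list that represents these windows, so that $\pen(\bW^*)\le C\sigma\sum_iV(W_i)$. Apply (\ref{repro}) to each $\phi_i$. Whenever one of $\bW,\bW'$ equals $\bW^*$, we obtain
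$$
\big|Y(K_{\bW,\bW'}(\cdot-x_0))-f(x_0)\big|\le C\bar B+\pen(\bW)+\pen(\bW')+\zeta .
$$
Taking $\bW=\bW^*$ in (\ref{est}) bounds $\widehat f(x_0)$ from above. Taking $\bW'=\bW^*$ bounds it from below. In both cases the penalty of the other tuple cancels, so
$$
|\widehat f(x_0)-f(x_0)|\le C\bar B+2\,\pen(\bW^*)+\zeta .
$$
Finally, $|f(x)-f(x_0)|\le\bar B$ if $|x-x_0|\le\delta^c$, by the second term of (\ref{bias}). The bound on the risk follows because $\mathcal O(f,x_0)\ge\sigma\ge\eps$.

\medskip
In the remaining proofs $b=\lceil\beta\rceil-1$. Given $x_0$, let $P$ be the Taylor polynomial of $\Phi$ of degree $b$ at $0$. It is a chart, and the remainder $\Xi=\Phi-P$ satisfies
\begin{equation}\label{taylor}
|\partial^\bm\Xi(x)|\le C\delta^{\beta-|\bm|},\qquad|\bm|\le b,\quad|x|\le C\delta .
\end{equation}
All windows used below have $\eps V(\bh)\le1$. This implies $h_i\ge\eps^2$, as the definition of a window requires.

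\medskip\noindent
{\bf Proof of Theorem \ref{th:aniso}.}
Let $\lambda=\sigma^{\theta_1}$ and $h_i=\lambda^{1/\bar s_i}$, so that $\sigma V(\bh)=\lambda$. Put $s_0=\min(s_1,1)$. Take $n=1$, $k\ge\sum_i\lceil s_i\rceil$, $c\ge\beta$, and any $\delta$ with
\begin{equation}\label{delta}
\max_ih_i\le\delta\le\lambda^{1/(\beta s_0)}.
\end{equation}
Such a $\delta$ exists because the hypothesis gives $\bar s_i\le\beta s_0$. Let $W=(P,\bh)$.

The function $F$ is H\"older continuous with exponent $s_0$. By (\ref{taylor}), $f(x_0+\cdot)=F\circ P+O(\lambda)$ on $U$. The second term of $B(F\circ P,W)$ is $O(\delta^{cs_0})=O(\lambda)$.

The first term is a $k$-th difference of $F$ inside a box with sides $kh_i$. Interpolate $F$ on this box in each variable in turn, using $\lceil s_i\rceil$ equally spaced nodes in the $i$-th variable. The interpolation operators are bounded in the uniform norm. We obtain a polynomial of total degree less than $k$ that is within $C\sum_ih_i^{s_i}\le C\lambda$ of $F$. The $k$-th difference annihilates this polynomial. Thus $\mathcal O(f,x_0)\le C\lambda$, and Theorems \ref{th:lower} and \ref{th:oracle} give the rate.

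For adaptation, compute $\theta_1$ with $\bar s_i=s_i$. Choose $\kappa>0$ such that $\theta_1/s_i\ge2\kappa$ for all $i$ and all $\bs\in[s_*,s^*]^d$. Let $\delta=\eps^\kappa$ and $\beta_0=\max(s^*,1/\kappa)/\min(s_*,1)$. For $\beta\ge\beta_0$ we do have $\bar s_i=s_i$, and (\ref{delta}) holds for all these $\bs$. Take $k=d\lceil s^*\rceil$.

\subsection{Proof of the statement in Section \ref{sec:mixed}}

Write $\theta=\theta(\gamma,\beta)$ and $|\bj|=j_1+\dots+j_d$. Choose an integer $J$ with $\lambda:=2^{-\gamma J}\asymp\eps^\theta$, and let $\delta=2^{-J/\beta}$. By Nikolskii's inequality $\|F_\bj\|_\infty\le C2^{-\gamma|\bj|}$. The blocks with $|\bj|>J$ therefore sum to $O(J^d\lambda)$.

\medskip\noindent{\bf Smoothing the coordinates.}
For $|\bj|\le J$ put
$$
\ell=\ell_\bj=\delta\,2^{-(\gamma-1)_+(J-|\bj|)/\beta}.
$$
Let $\Xi_\ell$ be the convolution of $\Xi$ with a smooth compactly supported kernel at scale $\ell$, which has integral one and vanishing moments of orders $1,\dots,b$. By (\ref{taylor}), on $|x|\le C\delta$,
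$$
|\Xi-\Xi_\ell|\le C\ell^\beta,\qquad|\partial^\bm\Xi_\ell|\le C2^{-J}\ell^{-|\bm|}\quad\text{for every }\bm .
$$
Set $\phi_\bj=F_\bj\circ(P+\Xi_\ell)$. By Bernstein's inequality, $F_\bj$ has Lipschitz constant at most $C2^{(1-\gamma)|\bj|}$. Hence
$$
|F_\bj\circ\Phi-\phi_\bj|\le C2^{(1-\gamma)|\bj|}\ell^\beta\le C\lambda,
$$
and $f(x_0+\cdot)=\sum_{|\bj|\le J}\phi_\bj+O(J^d\lambda)$ on $U$.

\medskip\noindent{\bf A window for each block.}
Let $\bar h_i=\min(\ell,2^{-j_i})$. By Bernstein's inequality again, $F_\bj(\xi)$ is a function of $(2^{j_1}\xi_1,\dots,2^{j_d}\xi_d)$ with bounded derivatives of each order. In the chart $P$ we have $\phi_\bj(P^{-1}\xi)=F_\bj(\xi+\Xi_\ell(P^{-1}\xi))$. Since $2^{j_i}2^{-J}\le1$, the chain rule gives
\begin{equation}\label{der}
|\partial^\bm(\phi_\bj\circ P^{-1})|\le C\prod_i\bar h_i^{-m_i}.
\end{equation}

Either all $\bar h_i$ equal $\ell$, or at most $r$ of them do and the product of the others is at least $2^{-|\bj|}$. Therefore
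$$
V(\bar\bh)\le\max\big\{\ell^{-\nu-d/2},\ 2^{(\nu+1/2)|\bj|}\ell^{-r/2}\big\}.
$$
The logarithms of both terms are affine in $|\bj|$, so it is enough to check $|\bj|=0$ and $|\bj|=J$. This gives
$$
V(\bar\bh)\le\max\big\{2^{J\gamma(\nu+d/2)/\beta},\ 2^{J(\nu+1/2+r/(2\beta))}\big\}=\lambda^{1-1/\theta}.
$$

\medskip\noindent{\bf Grouping the blocks.}
Fix a small $\eta_0>0$. Let $h_i$ be the largest integer power of $2^{-\eta_0J}$ that does not exceed $2^{-\eta_0J}\bar h_i$, and let $W_\bj=(P,\bh)$. Then
$$
V(W_\bj)\le2^{(2\nu+d)\eta_0J}\lambda^{1-1/\theta}.
$$
Since $\bar h_i\ge2^{-(1+\gamma)J}$, there are at most $n=\lceil(1+\gamma)/\eta_0+3\rceil^d$ distinct windows $W_\bj$.

By (\ref{der}), the two terms of $B(\phi_\bj,W_\bj)$ are at most $C2^{-k\eta_0J}$ and $C2^{(1+\gamma)J}\delta^c$. Both are $O(\lambda)$ if $k\ge\gamma/\eta_0$ and $c\ge\beta(2\gamma+1)$. Add together the $\phi_\bj$ that share a window, and add the $O(J^d\lambda)$ remainder to one of the sums. Since $\eps\lambda^{1-1/\theta}\asymp\lambda$, we find
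$$
\mathcal O(f,x_0)\le C\lambda\big(J^d+\sqrt{\ln(1/\eps)}\;2^{(2\nu+d)\eta_0J}\big).
$$
Theorem \ref{th:oracle}, with $\eta_0$ small enough, and Theorem \ref{th:lower} now prove Theorem \ref{th:mixed}.

\subsection{Proof of the statement in Section \ref{sec:comp}}

Only the upper bound is needed. For $\gamma\le1$ it follows from Theorem \ref{th:aniso} with $\bs=(\gamma,\beta\gamma,\dots,\beta\gamma)$.

Let $\gamma>1$. If (\ref{zone}) fails, lower $\gamma$ until it holds with equality. The new value still exceeds one, the class only grows (up to a constant factor), and $\theta(\gamma,\beta)$ does not change. So we may assume (\ref{zone}). Then $1<\gamma<\beta$, the function $f$ is bounded in $C^\gamma$, and
\begin{equation}\label{slack}
(\gamma-1)r/\beta<2\nu+1 .
\end{equation}
Choose an integer $J$ such that
$$
\lambda:=2^{-\gamma J}\asymp\sigma\,2^{J(\nu+1/2+r/(2\beta))}.
$$
Then $\lambda\asymp\sigma^{\theta(\gamma,\beta)}$. Put $j_0=\lfloor\gamma J/\beta\rfloor$.

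\medskip\noindent{\bf Splitting into bands.}
Let $\varphi$ be an even smooth compactly supported function on $\RR^d$, with integral one and vanishing moments of orders $1,\dots,(b+1)\lceil\gamma\rceil$. Let $\varphi_j=2^{jd}\varphi(2^j\cdot)$ and $\psi_j=\varphi_j-\varphi_{j-1}$. Then
$$
f=\varphi_{j_0}*f+\sum_{j_0<j\le J}\psi_j*f+O(\lambda).
$$
Estimate the first term by $Y(\varphi_{j_0}(\cdot-x))$ on a grid of mesh $\eps$. By (\ref{Y}), the root mean square of the uniform error is at most $C\sigma2^{j_0(\nu+d/2)}$. This is $O(\lambda)$ by (\ref{zone}).

The statistics $K\mapsto Y(\psi_j*K)$ satisfy (\ref{Y}) with $\psi_j*f$ in place of $f$, uniformly in $j$. So Theorem \ref{th:oracle} applies to each band, and we use it with $n=1$. For a small $\eta>0$ and $i=J-j$, set
$$
\mu=2^{-j},\qquad\delta=2^{-(J+(\gamma-1+\eta)i)/\beta},\qquad\bh=(\mu2^{-\eta i},\delta,\dots,\delta),\qquad W=(P,\bh).
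$$
Since $i<J(1-\gamma/\beta)$, we have $\mu\le\delta\le2^{-J/\beta}$ when $\eta$ is small. Moreover,
\begin{equation}\label{noise}
\delta^\beta\mu^{\gamma-1}=\lambda2^{-\eta i},\qquad\sigma V(W)\le C\lambda2^{-\eta'i},
\end{equation}
where $\eta'=(1-\eta)(\nu+\frac12)-(\gamma-1+\eta)r/(2\beta)$. By (\ref{slack}), $\eta'>0$ when $\eta$ is small. It remains to bound the bias.

\medskip\noindent{\bf Replacing $\tau$ by a polynomial.}
Locally $f(x_0+\cdot)=\rho\circ\Phi_1$, and
$$
\rho\circ\Phi_1-\rho\circ P_1=\Xi_1A,\qquad A=\int_0^1\rho'(P_1+s\Xi_1)\,ds .
$$
The function $A$ is bounded in $C^{\gamma-1}$. Fix $x\in U$. By (\ref{taylor}),
$$
\Xi_1(x-v)=\sum_{|\bm|\le b}\Xi_\bm v^\bm+O(|v|^\beta),\qquad|\Xi_\bm|\le C\delta^{\beta-|\bm|}.
$$
Expanding $A$ at $x$ and using the vanishing moments of $\psi_j$, we get
$$
\int\psi_j(v)v^\bm A(x-v)\,dv=O(\mu^{|\bm|+\gamma-1}).
$$
As $\mu\le\delta$, it follows that on $U$
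\begin{equation}\label{rem}
|\psi_j*(\Xi_1A)|\le C(\delta^\beta\mu^{\gamma-1}+\mu^\beta)=C(\lambda2^{-\eta i}+2^{-j\beta}).
\end{equation}

\medskip\noindent{\bf Smoothness along the layers.}
Let $\phi=\psi_j*(\rho\circ P_1)$ and $Q=P^{-1}$, and write $\xi=(\xi_1,\xi')$. We claim that, for $|\xi|\le C\delta$ and $|\bm|\le k$,
\begin{equation}\label{along}
|\partial^\bm(\phi\circ Q)(\xi)|\le C\mu^{\gamma-m_1}.
\end{equation}
Fix the point $\xi^0$ at which the derivative is taken. Let $\rho_1$ be $\rho$ minus its Taylor polynomial of degree $\lceil\gamma\rceil-1$ at $\xi_1^0$. Replacing $\rho$ by $\rho_1$ does not change $\phi$, since $\psi_j$ annihilates polynomials of degree at most $b\lceil\gamma\rceil$. A change of variables gives
$$
\phi(Q\xi)=\int_{\RR}\int_{\RR^r}\psi_j\big(Q(\xi_1,\xi')-Q(s,\xi'+v)\big)\,|\det DQ(s,\xi'+v)|\,\rho_1(s)\,dv\,ds .
$$
At $\xi=\xi^0$ the integrand and its derivatives in $\xi$ vanish unless $|s-\xi^0_1|+|v|\le C\mu$. On that set $|\rho_1(s)|\le C\mu^\gamma$.

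On the same set, the derivatives in $\xi'$ of $\mu^{-1}[Q(\xi_1,\xi')-Q(s,\xi'+v)]$ are bounded. Derivatives that involve $\xi_1$ are $O(\mu^{-1})$. So $\partial^\bm$ applied to the integrand is $O(\mu^{\gamma-d-m_1})$, on a set of measure $O(\mu^d)$. This proves (\ref{along}).

Since $\mu^\gamma=\lambda2^{\gamma i}$, (\ref{along}) gives
$$
B(\phi,W)\le C\mu^\gamma(2^{-\eta i}+\delta)^k+C\delta^c\le C\lambda2^{-\eta i},
$$
provided that $k\ge1+\gamma/\eta$ and $k,c\ge\beta(\gamma+1)$.

\medskip\noindent{\bf Conclusion.}
By the last bound, (\ref{noise}), (\ref{rem}) and Theorem \ref{th:oracle}, the $j$-th band is estimated with root mean square uniform error at most
$$
C\big(\lambda2^{-\eta(J-j)}+\lambda2^{-\eta'(J-j)}+2^{-j\beta}\big).
$$
The sum over $j_0<j\le J$ is $O(\lambda)$. Minkowski's inequality completes the proof of Theorem \ref{th:comp}.

\end{document}
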